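\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\pg}{\overline{p}_g}
\newcommand{\codim}{\operatorname{codim}}

\title{A short proof of Brion's positivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brion showed that the class of a subvariety with rational
singularities in a complex flag variety expands with alternating signs
in the basis of Schubert structure sheaves. We give a short proof,
which identifies each coefficient, up to sign, with a logarithmic
geometric genus. Apart from the rationality of singularities of
Schubert varieties, it uses only the Bruhat decomposition and general
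theorems on nonsingular varieties.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=G/P$ be a complex flag variety. Its Grothendieck ring $K(X)$ is
a free abelian group on the classes $[\cO_{X_w}]$ of the Schubert
varieties (our notation is collected below). Buch \cite{Bu} proved for
Grassmannians, and conjectured in general, that the structure
constants in this basis alternate in sign. Brion deduced the
conjecture from the following theorem (\cite{Br1} Theorem 1).

\begin{theorem}\label{signs}
Let $Y\subseteq X$ be a closed subvariety with rational singularities,
and define integers $c_Y^w$ by
$[\cO_Y]=\sum_w c_Y^w\,[\cO_{X_w}]$. Then, for every $w$,
$$
(-1)^{\codim(X_w)-\codim(Y)}\,c_Y^w\geq 0.
$$
\end{theorem}

Our aim is a simpler proof. We shall show that these signed
coefficients count logarithmic forms. If $U$ is the complement of a
simple normal crossing divisor $E$ in a nonsingular projective variety
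$Z$, its {\it logarithmic geometric genus} is
$$
\pg(U)=h^0(Z,\omega_Z(E)).
$$
This number depends only on $U$ (\cite{Ii} Chapter 11), although our
proof of Theorem \ref{signs} does not need that fact. Write $C^w$ for
the opposite Bruhat cell, of codimension $\dim(X_w)$. Call a morphism
a {\it generic immersion} if its restriction to some dense open subset
is a locally closed immersion.

\begin{theorem}\label{genus}
Let $M$ be a nonsingular projective variety and $\varphi:M\to X$ a
generic immersion. For general $g\in G$, each $\varphi^{-1}(gC^w)$ is
nonsingular (possibly empty), and
$$
\varphi_*[\cO_M]=\sum_w\,(-1)^{\dim(M)-\dim(X_w)}\;
\pg\bigl(\varphi^{-1}(gC^w)\bigr)\,[\cO_{X_w}].
$$
\end{theorem}

Theorem \ref{signs} follows by taking for $\varphi$ a
desingularization of $Y$, because then $\varphi_*[\cO_M]=[\cO_Y]$.

\smallskip

The model for the proof is the case $X=\mP^n$, explained in the
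introduction of \cite{Br1}. There the coefficients of a class $\alpha$
are the numbers $\chi(\alpha\vert_{\mP^m}(-H))$, where $H$ is a
hyperplane in a linear subspace $\mP^m$, and Kodaira vanishing gives
their signs. In any flag variety the cell $C^w$ is still isomorphic to
$\mP^m-H$, but its inclusion in $X$ is only a rational map on $\mP^m$.
We resolve this map to a morphism $f:V\to X$, so that $D=V-C^w$ has
simple normal crossings, and we put
$$
\lambda_w(\alpha)=\chi\bigl(f^*\alpha\cdot[\cO_V(-D)]\bigr).
$$
Since $D$ is the support of the pullback of $H$, the
Kawamata--Viehweg theorem shows that $\lambda_w(\varphi_*[\cO_M])$ is
a signed logarithmic genus. It remains to see that $\lambda_w$ picks
out the coefficient of $[\cO_{X_w}]$. The main point of this note is
that {\it the same formula proves this, when applied to the Schubert
varieties themselves}. Indeed $X_v\cap C^w$ is a cone, and a cone of
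positive dimension is swept out by affine lines, which forces the
genus to vanish.

\smallskip

The combination of Kleiman transversality with Kawamata--Viehweg
vanishing, applied to a small multiple of a divisor supported on the
boundary, is due to Brion. What we simplify is the rest of the
argument. In \cite{Br1} the coefficients are found by degenerating the
diagonal, with the help of the wonderful compactification. The
vanishing is then transferred from a Bott--Samelson resolution to a
singular intersection, using the canonical sheaves of Schubert
varieties, the Cohen--Macaulay property of their boundaries, and a
reduction to $G/B$. Later accounts \cite{Br2}, \cite{AGM} start from
the duality between the classes $[\cO_{X_v}]$ and the ideal sheaves of
the boundaries of opposite Schubert varieties (see \cite{GK}
Proposition 2.1), whose usual proof goes through the cohomology of
Richardson varieties. The closest arguments to ours are the recent
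proofs of positivity in quantum $K$-theory \cite{BCMP}, \cite{Ya},
read in degree zero. They work on a fiber product of resolutions, as
we do in Lemmas \ref{translate} and \ref{euler}. They still rely on
the duality theorem, and on the computation of the direct images of
the boundary ideal of a Bott--Samelson resolution, which comes from
the proof of \cite{Br1} Lemma 4. None of these results on Schubert,
Richardson or Bott--Samelson varieties is needed here: the elementary
Lemma \ref{cone} takes their place, for all $G/P$ at once.

Several other ideas that we use have earlier sources. The contraction
of $X_v\cap C^w$ to a point was exploited by Kazhdan and Lusztig
\cite{KL}. That a covering family of affine lines kills logarithmic
canonical forms is a standard principle in the theory of open
varieties (see \cite{Ii}, \cite{KM}). The class $f_*[\cO_V(-D)]$ is
the value at $y=0$ of the motivic Chern class of the cell, studied in
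\cite{AMSS}. Finally, the affineness of the cells is also the source
of the signs of topological Euler characteristics obtained in
\cite{SSW}.

\smallskip

Section 1 treats general translates and Section 2 treats cones. We
prove Theorem \ref{genus} in Section 3, and derive Buch's conjecture
from it in Section 4.

\medskip

\noindent
{\bf Notation and conventions.} We work over $\mC$. As in \cite{Br1},
varieties are reduced and equidimensional, and may be reducible. We
set $\pg(\emptyset)=0$. Pullbacks and pushforwards in Grothendieck
groups are the derived ones. A variety $Y$ has {\it rational
singularities} if a desingularization $\varphi:M\to Y$ (equivalently,
every one) satisfies $\varphi_*\cO_M=\cO_Y$ and
$R^i\varphi_*\cO_M=0$ for $i\geq1$. A divisor $D=\sum D_i$ in a
nonsingular variety has {\it simple normal crossings} if every
scheme-theoretic intersection $D_I=\bigcap_{i\in I}D_i$ is empty or
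nonsingular of codimension $\vert I\vert$. We allow $D=0$.

The group $G$ is connected and semisimple, $B$ and $B^-$ are opposite
Borel subgroups, $T=B\cap B^-$, and $P\supseteq B$. The product $BB^-$
is open in $G$. A property holds for {\it general} $g$ if it holds on
a dense open subset of $G$. The $T$-fixed points of $X$ are denoted by
$e_w$, and
$$
X_w=\overline{Be_w},\qquad C^w=B^-e_w.
$$
The cell $C^w$ is $T$-equivariantly isomorphic to a $T$-module of
dimension $m=\codim(X_w)$ whose weights are negative roots. So we may
identify $C^w$ with $\mA^m$, and $e_w$ with $0$, in such a way that a
suitable one-parameter subgroup of $T$ acts by
\begin{equation}\label{action}
t\cdot(x_1,\ldots,x_m)=(t^{k_1}x_1,\ldots,t^{k_m}x_m),
\qquad k_1,\ldots,k_m>0.
\end{equation}

Besides Serre duality and base change, we use four classical theorems.
Each of them is also an input to \cite{Br1}.

\smallskip

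\noindent
{\it Hironaka} \cite{Hi}. If $\Gamma^0$ is a nonsingular dense open
subset of a projective variety $\Gamma$, there is a projective
desingularization $V\to\Gamma$, an isomorphism over $\Gamma^0$, such
that $V-\Gamma^0$ is a simple normal crossing divisor.

\smallskip

\noindent
{\it Kleiman} (\cite{Kl} Theorem 2). Let $\varphi:M\to X$ and
$f:V\to X$ be morphisms of varieties. For general $g$, the fiber
product of $\varphi$ and $gf$ is empty or of pure dimension
$\dim(M)+\dim(V)-\dim(X)$. It is nonsingular if $M$ and $V$ are.

\smallskip

\noindent
{\it Kawamata--Viehweg} (\cite{La} Theorem 9.1.18). Let $E$ be a
divisor on a nonsingular projective variety $Z$. Suppose that $E$ is
the sum of a nef and big $\mQ$-divisor and a $\mQ$-divisor with simple
normal crossing support and coefficients in $[0,1)$. Then
$H^i(Z,\omega_Z(E))=0$ for $i\geq1$.

\smallskip

\noindent
{\it Ramanathan} (\cite{Ra} Theorem 4). Schubert varieties have
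rational singularities.

\section{Preliminaries on general translates}

Let $\varphi:M\to X$ and $f:V\to X$ be generic immersions of
nonsingular projective varieties, and let $D=\sum D_i$ be a simple
normal crossing divisor in $V$. For $g\in G$, form the cartesian
square
\begin{equation}\label{square}
\begin{CD}
Z @>{q}>> V\\
@VVV @VV{gf}V\\
M @>{\varphi}>> X.
\end{CD}
\end{equation}

\begin{lemma}\label{translate}
The following hold for general $g$.

\noindent
{\rm (i)} $Z$ is empty or nonsingular of dimension
$\dim(M)+\dim(V)-\dim(X)$, and $q^*D=\sum q^*D_i$ is a simple normal
crossing divisor.

\noindent
{\rm (ii)} $fq:Z\to X$ is a generic immersion.

\noindent
{\rm (iii)} $q_*[\cO_Z]=f^*\varphi_*[\cO_M]$ in $K(V)$.
\end{lemma}

\begin{proof}
(i) Apply Kleiman's theorem to $V$ and to each $D_I$.

(ii) Let $M^0$ and $V^0$ be dense open subsets on which $\varphi$ and
$f$ are immersions. Then $fq$ is an immersion on $M^0\times_XV^0$. By
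Kleiman's theorem for the components of $M-M^0$ and $V-V^0$, the
complement of this open subset has smaller dimension than $Z$.

(iii) The diagonal of $X\times X$ is locally defined by $\dim(X)$
equations. Their pullbacks to the nonsingular variety $M\times V$
define $Z$, which has codimension $\dim(X)$, so they form a regular
sequence. Hence $\varphi$ and $gf$ are Tor-independent, and base
change (\cite{St} Tag 08IB) gives
$q_*[\cO_Z]=f^*g^*\varphi_*[\cO_M]$. Finally, $G$ acts trivially on
$K(X)$. Indeed, $B$ fixes the Schubert basis, so the kernel of the
action contains all conjugates of $B$, and these cover $G$.
\end{proof}

\section{Logarithmic forms on cones}

By a {\it cone} we mean a closed subset $R\subseteq\mA^m$ that is
stable under an action of $\mC^*$ of the form (\ref{action}). The
action extends to a morphism $\mA^1\times R\to R$ with $0\cdot x=0$.
Thus a nonempty cone contains $0$, and it equals $\{0\}$ if it is
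finite. The irreducible components of a cone are cones, since $\mC^*$
is connected.

\begin{lemma}\label{cone}
Let $Z$ be a nonsingular projective variety of dimension $d\geq1$, let
$E\subset Z$ be a simple normal crossing divisor, and let $U=Z-E$. If
there is a proper generic immersion $\pi:U\to\mA^m$ whose image is a
cone $R$, then $H^0(Z,\omega_Z(E))=0$.
\end{lemma}

\begin{proof}
Each component of $U$ maps birationally onto a component of $R$, so we
may assume that $Z$ is irreducible. Take a nonsingular point $x\neq0$
of $R$. Its orbit is a curve; let $S\subset R$ be an irreducible
nonsingular locally closed subvariety of dimension $d-1$, transversal
to this curve at $x$. The map
$$
\sigma:\mA^1\times S\to R,\qquad (t,s)\mapsto t\cdot s
$$
is \'etale at $(1,x)$. So $\pi^{-1}\sigma$ defines a dominant rational
map
$$
a:\mP^1\times S\dashrightarrow Z.
$$
Since $Z$ is projective, the indeterminacy locus of $a$ has dimension
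at most $d-2$. After removing its projection from $S$, we may assume
that $a$ is a morphism. The graph of $\pi$ is closed in
$Z\times\mA^m$, as $\pi$ is proper. The map $(a,\sigma)$ sends a dense
subset of $\mA^1\times S$ into this graph, hence all of
$\mA^1\times S$. Therefore
$$
a^{-1}(E)\subseteq F,\quad\text{where }F=\{\infty\}\times S.
$$

Let $\eta\in H^0(Z,\omega_Z(E))$. In local coordinates where $E$ is
given by $z_1\cdots z_r=0$, the form $\eta$ is a regular multiple of
$$
\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_r}{z_r}\wedge
dz_{r+1}\wedge\cdots\wedge dz_d.
$$
Put $\tau=1/t$. For $i\leq r$, the function $a^*z_i$ has no zeros
outside $F$, so near a point of $F$ it is a unit times a power of
$\tau$. Thus $a^*(dz_i/z_i)$ is the sum of a regular form and an
integer multiple of $d\tau/\tau$. As $d\tau\wedge d\tau=0$, it follows
that $a^*\eta$ is a section of $\omega_{\mP^1\times S}(F)$. This
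invertible sheaf has degree $-1$ on every curve $\mP^1\times\{s\}$, so
$a^*\eta=0$. Since $a$ is generically \'etale, $\eta=0$.
\end{proof}

\section{A formula for the coefficients}

Fix $w$, and write $C^w=\mA^m=\mP^m-H$. Let
$\Gamma\subseteq\mP^m\times X$ be the closure of the graph of the
inclusion $C^w\to X$. The part of $\Gamma$ lying over $\mA^m$ is the
graph itself. Hence Hironaka's theorem gives a nonsingular projective
variety $V\supseteq C^w$ and morphisms
$$
h:V\to\mP^m,\qquad f:V\to X
$$
extending the two inclusions of $C^w$, such that
$D=V-C^w=h^{-1}(H)$ is a simple normal crossing divisor. If the $D_i$
are its components, then $h^*H=\sum n_iD_i$ with all $n_i>0$. (When
$m=0$, $V$ is a point and $D=0$.) Define an additive map
$$
\lambda_w:K(X)\to\mZ,\qquad
\lambda_w(\alpha)=\chi\bigl(V,f^*\alpha\cdot[\cO_V(-D)]\bigr).
$$

Now let $\varphi:M\to X$ be a generic immersion of a nonsingular
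projective variety. Form the square (\ref{square}) for general $g$,
and set
$$
E=q^*D,\qquad U=Z-E,\qquad d=\dim(M)-\dim(X_w).
$$
By Lemma \ref{translate}, $Z$ is empty or nonsingular of dimension
$d$, and $E$ has simple normal crossings. The dense open subset
$U=q^{-1}(C^w)$ is isomorphic to $\varphi^{-1}(gC^w)$. By the same
lemma,
\begin{equation}\label{image}
q:U\to C^w\text{ is a proper generic immersion with image }
g^{-1}\varphi(M)\cap C^w.
\end{equation}

\begin{lemma}\label{euler}
We have $\lambda_w(\varphi_*[\cO_M])=(-1)^d\,h^0(Z,\omega_Z(E))$.
\end{lemma}

\begin{proof}
Lemma \ref{translate} (iii), the projection formula and Serre duality
give
$$
\lambda_w(\varphi_*[\cO_M])=\chi(Z,\cO_Z(-E))
=(-1)^d\,\chi(Z,\omega_Z(E)).
$$
The divisor $A=\sum n_i\,q^*D_i$ is the pullback of $H$ under
$hq:Z\to\mP^m$, which is a generic immersion by (\ref{image}). So $A$
is nef and big on each component of $Z$. For small rational
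$\varepsilon>0$, the decomposition
$$
E=\varepsilon A+\sum_i\,(1-\varepsilon n_i)\,q^*D_i
$$
satisfies the hypotheses of the Kawamata--Viehweg theorem. Hence
$\omega_Z(E)$ has no higher cohomology.
\end{proof}

\begin{lemma}\label{dual}
We have $\lambda_w([\cO_{X_w}])=1$, and $\lambda_w([\cO_{X_v}])=0$ for
$v\neq w$.
\end{lemma}

\begin{proof}
Take for $\varphi$ a projective desingularization of $X_v$. Since
$X_v$ has rational singularities, Lemma \ref{euler} reads
$$
\lambda_w([\cO_{X_v}])=(-1)^d\,h^0(Z,\omega_Z(E)),\qquad
d=\dim(X_v)-\dim(X_w).
$$
We may choose the general element $g$ of the form $bb^-$, with
$b\in B$ and $b^-\in B^-$. Since $bX_v=X_v$ and $b^-C^w=C^w$, it
follows from (\ref{image}) that $\pi=b^-q:U\to C^w$ is a proper
generic immersion with image
$$
R=X_v\cap C^w.
$$
This subset is closed in $C^w$ and $T$-stable, so it is a cone.

Suppose that $v\neq w$. If $R$ is empty, so is $Z$, and we are done.
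Otherwise $R$ contains the origin $e_w$, so $X_w\subsetneq X_v$ and
$d\geq1$. Then $h^0(Z,\omega_Z(E))=0$ by Lemma \ref{cone}.

If $v=w$, then $d=0$, so $Z=U$ is finite and reduced, and $\pi$ maps
it bijectively onto $R$. The finite cone $R$ contains $e_w$, hence
equals $\{e_w\}$. Thus $Z$ is one point, and $h^0(Z,\omega_Z(E))=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{genus} and \ref{signs}]
By Lemma \ref{dual}, the coefficient of $[\cO_{X_w}]$ in any class
$\alpha\in K(X)$ is $\lambda_w(\alpha)$. For
$\alpha=\varphi_*[\cO_M]$, Lemma \ref{euler} evaluates this
coefficient as
$$
(-1)^d\,h^0(Z,\omega_Z(E))=(-1)^d\,\pg\bigl(\varphi^{-1}(gC^w)\bigr).
$$
This proves Theorem \ref{genus}. If $Y$ has rational singularities and
$\varphi:M\to Y$ is a projective desingularization, then
$\varphi_*[\cO_M]=[\cO_Y]$ and $d=\codim(X_w)-\codim(Y)$. Hence
$(-1)^d\,c_Y^w=h^0(Z,\omega_Z(E))\geq0$.
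\end{proof}

\section{Products of Schubert classes}

Because Theorem \ref{genus} puts no condition on the image of
$\varphi$, Buch's conjecture follows without any study of the
singularities of intersections of Schubert varieties.

\begin{corollary}[Brion]
Define integers $c_{u,v}^w$ by
$[\cO_{X_u}]\cdot[\cO_{X_v}]=\sum_w c_{u,v}^w\,[\cO_{X_w}]$. Then
$$
(-1)^{\codim(X_w)-\codim(X_u)-\codim(X_v)}\,c_{u,v}^w\geq0.
$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{translate} to projective desingularizations
$\varphi:M\to X_u$ and $f:V\to X_v$, viewed as morphisms to $X$, with
$D=0$. By the projection formula,
$$
[\cO_{X_u}]\cdot[\cO_{X_v}]=\varphi_*[\cO_M]\cdot f_*[\cO_V]
=f_*f^*\varphi_*[\cO_M]=(fq)_*[\cO_Z].
$$
If $Z$ is empty, the product is zero. Otherwise Theorem \ref{genus}
applies to $fq:Z\to X$. It gives the stated sign, because
$$
\dim(Z)-\dim(X_w)=\codim(X_w)-\codim(X_u)-\codim(X_v).
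$$
\end{proof}

\end{document}
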